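\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\pair}[1]{\langle\!\langle#1\rangle\!\rangle}

\title{\bf\boldmath Conserved Charges of the Dynamical Spin Chains\\ of 4D $\Ncal=2$ SCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local conserved charges of the one-loop holomorphic spin chains of the marginally deformed $\Ncal=2$ orbifolds of $\Ncal=4$ SYM. The charge densities may have any finite range and any dependence on the dynamical parameter. We prove that, unless all 't~Hooft couplings are equal, the only charges are the Hamiltonian and the generators of the unbroken global symmetries. This holds in the holomorphic scalar sector of every ADE quiver, and separately in the $XY$ and $XZ$ sectors of every $\Zset_k$ quiver. It follows that no regular solution of the dynamical Yang-Baxter equation generates these chains, which answers in the negative the question of their integrability in the sense of Felder. For the $\Zset_2$ quiver we also identify the two sets of momenta in the two-magnon problem with the intersection of a line and an elliptic quartic. We use this to show that even a long-range additive charge can measure only the energy of a magnon and the branch on which it lies.
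\end{abstract}

\section{Introduction}

The spectral problem of planar $\Ncal=4$ super Yang-Mills (SYM) can be solved because its dilatation operator belongs to an infinite family of commuting charges \cite{Review}. The $\Ncal=2$ orbifolds of this theory inherit the family at the orbifold point, where all their 't~Hooft couplings are equal \cite{BeisertRoiban,Solovyov}. These couplings are exactly marginal, and this paper is concerned with what remains of the charges once they are allowed to differ.

For the $\Zset_2$ quiver it was found in \cite{GPR} that the magnon $S$-matrices violate the Yang-Baxter equation (YBE). Pomoni, Rabe and Zoubos \cite{PRZ} argued that this does not settle the matter. The Hamiltonian density depends on a gauge group label which changes along the chain, so the chain is dynamical in the sense of Felder \cite{Felder}. The natural condition is then the dynamical YBE, or equivalently the star-triangle relation of a Restricted Solid-on-Solid (RSOS) model. In \cite{PRZ} the vertices and adjacency graph of the required model were identified, and the two-magnon problem was solved in two $\SU(2)$-like sectors, called $XY$ and $XZ$. Whether suitable Boltzmann weights exist was left open.

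Much structure has been found since. The broken R-symmetry generators have been given a groupoid interpretation \cite{Hidden,Arrow}. Three- and four-magnon eigenstates have been built from a long-range Bethe ansatz, whose coefficients obey a tower of modified YBEs \cite{LR1,LR2}. The Hamiltonian and the two-magnon problem have been extended to the ADE quivers \cite{ADE}. Most recently, the $XY$ and $XZ$ Hamiltonians of the $\Zset_k$ quivers were written in terms of dynamical Temperley-Lieb algebras, whose Baxterisation was posed as an open problem \cite{dTL}. These works do not decide whether the chains are integrable.

In this paper we decide the question by classifying the local conserved charges. We allow densities of any finite range, with arbitrary dependence on the gauge group labels. We find that \emph{away from the orbifold point, every local charge is a linear combination of the Hamiltonian and the one-site symmetry generators}. This is true for the holomorphic scalar sector of every ADE quiver, and for the $XY$ and $XZ$ sectors of every $\Zset_k$ quiver taken on their own. There are no exceptional non-zero values of the couplings. In particular, these Hamiltonians cannot come from a regular dynamical $R$-matrix, whether elliptic or of higher genus.

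Rigorous proofs of the absence of local charges were initiated by Shiraishi \cite{Shiraishi}, and now cover large classes of chains with a tensor product state space, see e.g.\ \cite{ShiraishiNNN,SCS,Hokkyo}. They expand the charge in strings of one-site operators. Our state space is a space of paths on a quiver, and we take a different route, through magnons. The guiding idea is the familiar one that a higher charge forbids diffractive scattering \cite{Parke}. Diffraction was already observed in the two-magnon solution of \cite{PRZ}. To turn it into a proof we must show that every local charge is visible on a single magnon, and then solve the constraints that two-magnon scattering places on it.

We begin in Section \ref{sec:model} by recalling the Hamiltonian and stating the result precisely. In Section \ref{sec:magnons} we reduce the classification to a two-magnon problem. This problem is solved for the $XY$ sector in Section \ref{sec:XY}. In Section \ref{sec:dilute} we solve it for the sectors containing $Z$, apart from one family of couplings which we reduce to the $\Zset_2$ quiver.

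The $\Zset_2$ quiver is treated in Section \ref{sec:elliptic}. There we show that the additional momenta of \cite{PRZ} are given by the addition law on an elliptic curve. This completes the proof. It also gives a second result, which needs no assumption of finite range: an additive charge of the $XY$ or $XZ$ sector has one-magnon eigenvalue $\alpha E+\beta_\pm$, where the sign labels the two branches of the dispersion relation. Two technical steps are given in Appendices \ref{app:closed} and \ref{app:raising}.

\section{The holomorphic scalar sector}\label{sec:model}

\subsection{The Hamiltonian}

The quiver is an affine ADE Dynkin diagram with at least two nodes. A node $a$ has Dynkin label $n_a$, gauge group $\SU(n_aN)$, an adjoint scalar $Z_a$ and a 't~Hooft coupling proportional to $g_a^2$. We take $g_a>0$ throughout. Each edge gives two opposite arrows $f$ and $\bar f$, and an arrow $f:a\to b$ carries a bifundamental scalar $\Phi_f$. The labels satisfy
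\be\label{labels}
\sum_{f:\,a\to b}n_b=2n_a\,,
\ee
where the sum runs over the arrows leaving $a$.

We regard $Z_a$ as a step from $a$ to itself. The closed paths of $L$ letters then form an orthonormal basis for the closed chain. The node between two neighbouring letters will be called the \emph{height}. It is the dynamical parameter of \cite{PRZ}.

The one-loop dilatation operator was computed in \cite{GPR} for $\Zset_2$ and in \cite{ADE} in general. On holomorphic states only the F-terms contribute. In the orthonormal basis we have $H=\sum_\ell\Hcal_{\ell,\ell+1}$, with
\be\label{H}
\Hcal=\sum_f\ket{F_f}\bra{F_f}+\sum_a\ket{F_a}\bra{F_a}\,,
\ee
where
\be
\ket{F_f}=g_a\ket{Z_a\Phi_f}-g_b\ket{\Phi_fZ_b}\,,\qquad
\ket{F_a}=g_a\sum_{f:\,a\to b}s_f\sqrt{\frac{n_b}{n_a}}\;\ket{\Phi_f\Phi_{\bar f}}\,,
\ee
and $s_f=-s_{\bar f}=\pm1$. We denote the second sum in \eqref{H} by $e$. It acts only on two adjacent bifundamentals whose outer heights are equal.

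For the $\Zset_k$ quivers we write $X$ for the arrows $a\to a+1$ and $Y$ for their opposites, so that $\ket{F_a}=g_a(\ket{XY}-\ket{YX})$. The paths without $Z$ form the $XY$ sector, and those without $Y$ form the $XZ$ sector. For $k=2$, dividing by $g_1g_2$ and setting $\kappa=g_2/g_1$ gives the Hamiltonians of \cite{PRZ}. Following that work we call the $XY$ sector \emph{dense}. The $XZ$ sector and the full holomorphic sector will both be called \emph{dilute}.

\subsection{Local charges}

A \emph{density} of range $r$ is any linear operator on the span of the paths of $r$ letters which preserves the two end heights. A \emph{local operator} is the sum of a density over all positions on the chain. We identify two local operators if they agree on all sufficiently long closed chains. A \emph{local charge} is a local operator $Q$ with $[H,Q]=0$ on all sufficiently long closed chains.\footnote{It is enough to require this on cyclically invariant states, i.e.\ on single-trace operators. See Appendix \ref{app:closed}.} We do not assume that $Q$ respects any symmetry of $H$ other than translations.

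Our main result is the following. \emph{Consider the holomorphic sector of an ADE quiver, or the $XY$ or $XZ$ sector of a $\Zset_k$ quiver. If the $g_a$ are not all equal, every local charge has the form}
\be\label{main}
\boxed{\,Q=\alpha H+C\,}
\ee
\emph{where $\alpha$ is a constant and $C$ is a charge of range one.}

The proof shows that, up to a multiple of the length $L$, the operator $C$ acts only on bifundamentals. In the holomorphic sector such an operator commutes with $H$ exactly when it commutes with $e$. For quivers other than $\Zset_2$ it multiplies $\Phi_f$ by a number $C_f$, and the condition is that $C_f+C_{\bar f}$ be independent of $f$. Any difference of a function of the heights across a letter sums to zero on a closed chain. This leaves $L$, the number of $Z$ fields and, for cyclic quivers, the number of $X$ minus the number of $Y$ fields. For $\Zset_2$ the same condition extends the last charge to the three generators of $\SU(2)_L$, which rotates $X$ into $Y$. In the two subsectors one finds those of these operators which preserve the subsector.

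\paragraph{The dynamical $R$-matrix}
Let us explain why \eqref{main} rules out integrability in the sense of Felder. Suppose that $\check R(u,v)$ is a set of face weights, i.e.\ a density of range two, which is smooth near $u=v=0$ and obeys the star-triangle relation. Suppose also that it is regular, $\check R(u,u)=1$. We do not assume difference form. The row transfer matrices built from $\check R(u,0)=1+uh+\frac12u^2h'+\cdots$ then commute for small $u$ \cite{Baxter}. Their first two logarithmic derivatives at $u=0$ are
\be
\sum_\ell h_{\ell,\ell+1}\qquad\text{and}\qquad
\pm\sum_\ell\,[h_{\ell,\ell+1},h_{\ell+1,\ell+2}]+\sum_\ell(h'-h^2)_{\ell,\ell+1}\,,
\ee
with a sign that depends on conventions. If the first is a non-zero multiple of $H$, up to a constant, the second is a local charge. It moves an isolated impurity by two sites, with an amplitude which is a product of two non-zero hopping amplitudes. No operator of the form \eqref{main} does this. We conclude that \emph{away from the orbifold point no regular solution of the dynamical YBE generates $H$}. In particular, $H$ cannot be obtained from a regular Baxterisation of the algebras of \cite{dTL}.

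\section{From local charges to magnons}\label{sec:magnons}

\subsection{The infinite chain}

In the dilute sectors we expand around the $Z$ vacua, and the magnons are the bifundamentals. The sequence of their arrows will be called the \emph{word} of the state. In the dense sector we expand around the $X$ vacua, and the magnons are the $Y$ fields. Later we will also use the $X$ vacua of the $XZ$ sector, with $Z$ magnons. Sections 3.1 and 3.2 apply to that choice too.

A \emph{configuration} $w$ is a path on the infinite chain with finitely many magnons. Its \emph{width} is the distance between the first and the last magnon. In all cases
\be
H=H_++H_0+H_-\,,
\ee
where $H_0$ does not change the positions of the magnons. The operator $H_+$ moves one magnon one site to the right, provided that this site holds no magnon, and $H_-=H_+^\dagger$. Each such move has an amplitude $-t$ with $t>0$. Around the $Z$ vacua $H_\pm$ do not change the word, and $t=g_ag_b$ for a magnon $a\to b$.

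Since $H$ preserves the magnon number, the parts of $Q$ which change it by a given amount are separately conserved. In Appendix \ref{app:raising} we show that the only charges which do change it are the $\SU(2)_L$ raising and lowering operators in the $XY$ sector of the $\Zset_2$ quiver. From now on $Q$ preserves the magnon number.

\paragraph{Normal ordering}
On $r$ vacuum letters with left height $a$, the density of $Q$ acts as a number $v_a$. We can arrange that all $v_a$ vanish by subtracting a multiple of $L$. For the $X$ vacua, write $v_a=\bar v+y_{a+1}-y_a$, where $\bar v$ is the mean. Subtract from the density $\bar v+y_b-y_a$, where $a$ and $b$ are the heights to the left and right of its first letter. This changes $Q$ by $\bar vL$.

For the $Z$ vacua, write $Q=Q'+\sum_av_aN_a$, where $N_a$ counts the letters $Z_a$. Consider the matrix element of $[H,Q]$ which moves an isolated magnon $a\to b$ one site to the right. The operator $Q'$ does not contribute. Indeed, on this magnon both $Q'$ and $H$ are Laurent polynomials in the shift, and $H$ acts in the same way on all arrows $a\to b$. The rest gives $g_ag_b(v_a-v_b)$. Hence all $v_a$ are equal, and we subtract their common value.

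A normal-ordered $Q$ acts on configurations through finite sums. We show in Appendix \ref{app:closed} that it is a charge if and only if it commutes with $H$ on the infinite chain, and that it is zero if it vanishes there. It also has a \emph{cluster property}. If two groups of magnons are separated by at least $r$ vacuum letters, $Q$ is a sum of two terms, each acting on one group as if the other were absent.

\subsection{The degree of a charge}\label{sec:degree}

\paragraph{The width argument}
Let $A$ be an operator on the states with $n\geq2$ magnons. Suppose that $[H_+,A]=0$ and that $\bra wA=0$ for all sufficiently wide $w$. We claim that $A=0$.

If not, take $w$ of maximal width with $\bra wA\neq0$, and let $w^+$ be obtained from it by moving the last magnon one site to the right. Then $\bra{w^+}H_+$ equals $-t\bra w$ plus configurations which are wider than $w$. Therefore
\be\label{width}
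0=\bra{w^+}AH_+=\bra{w^+}H_+A=-t\bra wA\,,
\ee
which is a contradiction. The mirror argument applies to $H_-$.

Now let $A$ be a normal-ordered local operator. If it vanishes on fewer than $n$ magnons, the cluster property shows that it vanishes on wide configurations of $n$ magnons. By induction on $n$ we obtain
\be\label{rigid}
\boxed{\;[H_+,A]=0\ \text{ and }\ A=0\text{ on one magnon}\quad\Longrightarrow\quad A=0\;}
\ee
and the same with $H_-$ in place of $H_+$.

\paragraph{Grading}
Decompose $Q=\sum_dQ_d$, where $Q_d$ increases the sum of the magnon positions by $d$. The sum is finite, and each $Q_d$ is a normal-ordered local operator. The conservation law becomes
\be\label{graded}
[H_+,Q_{d-1}]+[H_0,Q_d]+[H_-,Q_{d+1}]=0\,.
\ee
We call the largest $|d|$ with $Q_d\neq0$ the \emph{degree} $D$ of the charge. Replacing $Q$ by $Q^\dagger$ if necessary, we can assume that $Q_D\neq0$. Since $[H_+,Q_D]=0$, it follows from \eqref{rigid} that \emph{a charge of degree $D$ moves a single magnon by $D$ sites}.

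In the $XZ$ sector, moving an $X$ to the right moves a $Z$ to the left. The two choices of vacuum thus give opposite gradings and the same degree.

\subsection{The leading term}

For $D\geq1$ we now show that
\be\label{leading}
Q_D=\gamma\,(H_+)^D\quad\text{on one magnon},
\ee
with the same constant $\gamma\neq0$ for all magnons and vacua. In the dense sector this is immediate. There $Q_D$ is a shift by $D$ sites which commutes with the weighted shift $H_+$, and the $k$ vacua are translates of each other.

In the dilute sectors, translation invariance gives $Q_D=\gamma_{ab}(H_+)^D$, where $\gamma_{ab}$ is a matrix acting on the arrows $a\to b$. Take two magnons at sites $x<y$, with consecutive heights $a,b,c$. The projection of $Q_D$ onto these heights still commutes with $H_+$. Rescale the states as $|x,y)=(-g_ag_b)^x(-g_bg_c)^y\ket{x,y}$, and identify
\be\label{slater}
|x,y)\;\longleftrightarrow\;z_1^xz_2^y-z_2^xz_1^y\,.
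\ee
Then $H_+$ is multiplication by $z_1+z_2$, and translation is proportional to multiplication by $z_1z_2$. These two operations and the inverse translation generate all antisymmetric Laurent polynomials from $z_2-z_1$. Hence each matrix element of $Q_D$ between two words is multiplication by a symmetric Laurent polynomial. We can read it off at large separation, where the cluster property gives
\be
(\gamma_{ab}\otimes1)\,z_1^D+(1\otimes\gamma_{bc})\,z_2^D\,.
\ee
Symmetry requires $\gamma_{ab}\otimes1=1\otimes\gamma_{bc}$, so both matrices are the same multiple of the identity. Any two arrows lie on a common path, and \eqref{leading} follows.

\paragraph{Charges of degree at most one}
Suppose that $D\leq1$. By \eqref{leading} and \eqref{rigid}, applied to $Q$ and $Q^\dagger$, we have $Q_1=\alpha H_+$ and $Q_{-1}=(\alpha+\alpha')H_-$. Subtract $\alpha H$, so that $[H_+,Q_0]=0$. On one magnon $Q_0$ acts as a constant in the dense sector, and as a matrix on the arrows $a\to b$ in the dilute sectors. Let $C$ be the one-site operator with the same action. It commutes with $H_\pm$, and so $Q_0=C$ by \eqref{rigid}.

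Equation \eqref{graded} with $d=-1$ now reads $\alpha'[H_0,H_-]=0$. This commutator is not zero, because $H_0$ is not constant on two-magnon configurations. In the dense sector this can be seen from \eqref{H0XY} below. In the dilute sectors, take a word $a\to b\to c$ with $c\neq a$, or the word $XX$ for $\Zset_2$. Then $H_0$ drops by $2g_b^2$ when the magnons become adjacent. Thus $\alpha'=0$, and $Q$ is of the form \eqref{main}.

It remains to exclude $D\geq2$. So far we have not used that the couplings are unequal.

\section{The ``dense'' XY sector}\label{sec:XY}

Let $J_x=g_x^2$, with $x$ taken modulo $k$, and let $\bar J$ be its mean. We choose the left vacuum in which the height to the left of site $x$ is $x$, and consider two magnons at $x<y$. A $Y$ lowers the height where an $X$ would have raised it, so the second magnon sees the couplings shifted by two. The moves $x\to x+1$ and $y\to y+1$ have $t=J_x$ and $t=J_{y-2}$, and
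\be\label{H0XY}
H_0=J_{x-1}+J_x+J_{y-3}+J_{y-2}-\delta_{y,x+1}\,(J_x+J_{x-2})\,.
\ee

We rescale the states as $|x,y)=\Pi_x\Pi_{y-2}\ket{x,y}$, where $\Pi_0=1$ and $\Pi_{x+1}=-J_x\Pi_x$. Matrix elements of local operators remain invariant under a shift of all positions by $k$. Using \eqref{slater}, let $U_n$ be multiplication by $z_1^n+z_2^n$, so that $H_+=U_1$.

Assume that $Q$ has degree $D\geq2$, and normalise it so that $\gamma=1$. The difference $Q_D-U_D$ commutes with $U_1$ and vanishes at large separation. By the width argument it is zero, and \eqref{graded} with $d=D$ becomes
\be\label{XYeq}
[U_1,Q_{D-1}]=[U_D,H_0]\,.
\ee

\paragraph{Reduction to a contact term}
Choose a $k$-periodic sequence $\rho_x$ with $\rho_x-\rho_{x-1}=J_x+J_{x-1}-2\bar J$, and define
\be
R\,|x,y)=\rho_{x-1}|x-1,y)+\rho_{y-3}|x,y-1)\,,
\ee
where $|x,x)=0$. The off-diagonal terms cancel in its commutator with $U_1$, which is
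\be
[R,U_1]=\rho_x-\rho_{x-1}+\rho_{y-2}-\rho_{y-3}-\delta_{y,x+1}(\rho_x-\rho_{x-2})\,.
\ee
Comparing with \eqref{H0XY} we find
\be
H_0=[R,U_1]+4\bar J+W\,,\qquad W=\delta_{y,x+1}\,(2J_{x-1}-4\bar J)\,.
\ee
Since $[U_1,U_D]=0$, equation \eqref{XYeq} turns into
\be\label{XYeq2}
[U_1,B]=[U_D,W]\,,\qquad B=Q_{D-1}-[R,U_D]\,.
\ee
At large separation $B$ moves one of the two magnons by $D-1$ sites, with an amplitude $b_1(x)$ or $b_2(y)$. The right-hand side of \eqref{XYeq2} vanishes there, so $b_1$ and $b_2$ are constant.

We now decompose \eqref{XYeq2} into Fourier modes. The matrix elements of the mode $\omega$, where $\omega^k=1$, are multiplied by $\omega$ when all positions are shifted by one site. As $J_x$ is not constant, there is an $\omega\neq1$ for which $W_\omega=\hat J\omega^x\delta_{y,x+1}$ with $\hat J\neq0$. For this mode
\be\label{XYeq3}
[U_1,B_\omega]=[U_D,W_\omega]\,,
\ee
and both $B_\omega$ and $W_\omega$ vanish at large separation.

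\paragraph{The obstruction}
For non-zero complex numbers $z_i$ and $\zeta_i$, the functions
\be
\chi(x,y)=z_1^xz_2^y-z_2^xz_1^y\,,\qquad \psi(x,y)=\zeta_1^{-x}\zeta_2^{-y}-\zeta_2^{-x}\zeta_1^{-y}
\ee
are left and right eigenvectors of $U_n$, with eigenvalues $z_1^n+z_2^n$ and $\zeta_1^n+\zeta_2^n$. We choose
\be
z_1+z_2=\zeta_1+\zeta_2=1\,,\qquad z_1z_2=\sigma\,,\qquad\zeta_1\zeta_2=\omega\sigma\,,
\ee
with $\sigma$ small and non-zero. If $A$ has mode $\omega$, the product $\chi(w')A(w',w)\psi(w)$ is invariant under simultaneous translations of $w$ and $w'$. Let $\pair A$ be its sum over pairs $(w',w)$ modulo translations. For the operators in \eqref{XYeq3} this is a finite sum, so we may let $U_n$ act on the eigenvectors. The left-hand side gives $\pair{[U_1,B_\omega]}=0$, while the right-hand side gives
\be
\pair{[U_D,W_\omega]}=\hat J\,(z_2-z_1)(\zeta_2^{-1}-\zeta_1^{-1})\,\big(z_1^D+z_2^D-\zeta_1^D-\zeta_2^D\big)\,.
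\ee
For small $\sigma$ we have $z_1\neq z_2$ and $\zeta_1\neq\zeta_2$. For $D\geq2$ the last factor is $D(\omega-1)\sigma+O(\sigma^2)$, which is not zero either. This contradiction proves \eqref{main} in the $XY$ sector.

\section{The ``dilute'' sectors}\label{sec:dilute}

We treat the $XZ$ sector and the full holomorphic sector together, and again assume that $D\geq2$. There are two cases, according to whether two consecutive magnons can have different hopping amplitudes.

\subsection{Unequal hopping amplitudes}

Suppose that the sector contains a word $a\to b\to c$ with $g_a\neq g_c$. Then $a\neq c$, so $e$ annihilates this word and $H$ preserves it. The projection of $Q$ onto the word therefore commutes with $H$. The two hopping amplitudes $t_1=g_ag_b$ and $t_2=g_bg_c$ are different.

Replace the translation operator by a generic number $\tau$. The states are then labelled by the separation $s\geq1$, and $H$ is tridiagonal with non-zero off-diagonal entries. All states are obtained from $s=1$ by acting with polynomials in $H$. Hence $Q$, which has finite range and commutes with $H$, is itself a polynomial in $H$, with coefficients depending on $\tau$.

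Let $z$ denote the shift $s\to s+1$. At large separation a step to the right is $z$ for the second magnon and $\tau/z$ for the first, so
\be
H=\text{const}-(t_2+t_1/\tau)\,z-(t_2+t_1\tau)\,z^{-1}\,,\qquad Q=q_1(\tau/z)+q_2(z)\,.
\ee
Here $q_i(z)=\alpha_iz^D+\cdots+\beta_iz^{-D}$ is the action of $Q$ on the $i$th magnon, and $\alpha_2\neq0$ by \eqref{leading}. The coefficients of $z^D$ and $z^{-D}$ in $Q$ must both come from the same multiple of $H^D$. This gives the polynomial identity
\be
(\alpha_2\tau^D+\beta_1)\,(t_1\tau+t_2)^D=(\alpha_1\tau^D+\beta_2)\,(t_2\tau+t_1)^D\,.
\ee
The two linear factors are coprime, so $\alpha_2\tau^D+\beta_1$ must be a non-zero multiple of $(t_2\tau+t_1)^D$. For $D\geq2$ this is impossible, since the latter has a term linear in $\tau$.

\subsection{Alternating couplings}\label{sec:alternating}

In the remaining case $g_a=g_c$ for every word $a\to b\to c$. The couplings then take two values $g_1\neq g_2$, which we regard as two colours of the nodes, and every arrow changes the colour. We will show that $Q$ gives rise to a charge of the $XZ$ sector of the $\Zset_2$ quiver.

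The space of $n$ magnons is the tensor product of a space of positions and a space of words. On the words which begin with colour $s$ we have
\be\label{split}
H=H^{XZ}_s\otimes1+\sum_{i=1}^{n-1}\delta_{x_{i+1},x_i+1}\otimes e_i\,.
\ee
Here $H_s^{XZ}$ is the $n$-magnon Hamiltonian of the $\Zset_2$ $XZ$ sector with left height $s$, and $e_i$ acts on letters $i$ and $i+1$ of the word. We would like to average over words in a way that removes the $e_i$.

\paragraph{Words annihilated by the $e_i$}
For each length $M$ there is a unit vector $\Omega_M$ in the space of words, with a fixed initial node, which is annihilated by all the $e_i$. In the $XZ$ sector we take $X^M$. In the holomorphic sector this is the familiar non-vanishing of the Jones-Wenzl subspace, which can be seen as follows.

Let $V_M$ be the common kernel of the $e_i$, and let $d_M$ be its dimension, counting vectors which end at node $b$ with weight $n_b$. By \eqref{labels}, appending a letter in all possible ways gives a space of weighted dimension $2d_M$. Contracting the last two letters with the $\bra{F_b}$ maps this space to $V_{M-1}$, preserves the final node, and has kernel $V_{M+1}$. Thus $d_{M+1}\geq2d_M-d_{M-1}$. Since $d_1=2d_0>0$, the $d_M$ are increasing.

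\paragraph{Averaging}
Let $A$ be an operator on words of $n$ letters which preserves their end nodes. Take its expectation value in $\Omega_M$, and average over all placements of $A$ which start at colour $s$. The result is bounded by $\|A\|$. By a diagonal argument there is a sequence of lengths $M\to\infty$ along which it converges for all $n$, $s$ and $A$. The limit $\langle A\rangle_{n,s}$ satisfies
\be\label{average}
\langle1\rangle_{n,s}=1\,,\qquad\langle e_iA\rangle_{n,s}=\langle Ae_i\rangle_{n,s}=0\,.
\ee
Moreover, suppose that $A$ acts only on a subword of length $n'$ which starts at colour $s'$. Then $\langle A\rangle_{n,s}=\langle A\rangle_{n',s'}$, because the two sets of placements differ in a bounded number of terms.

The density of $Q$ is a matrix indexed by magnon positions, whose entries are operators on words. Averaging each entry gives the density of a normal-ordered local operator $\bar Q$ of the $\Zset_2$ $XZ$ sector. By the last property, its action on $n$ magnons is the average of the action of $Q$. Equations \eqref{split} and \eqref{average} then give $[H^{XZ},\bar Q]=0$. The leading term \eqref{leading} is proportional to the identity on words, so it survives the averaging, and $\bar Q$ has degree $D$.

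We now view $\bar Q$ from the $X$ vacuum. By Section \ref{sec:degree}, it moves a single $Z$ magnon by $D\geq2$ sites. We will see in the next section that no charge can do this.

\section{Elliptic parametrisation}\label{sec:elliptic}

In this section we consider the $X$ vacuum of the $\Zset_2$ quiver with $\kappa\neq1$. Only the $XZ$ sector is needed to finish the proof. However, the argument does not require finite range, so it also gives new information on the $XY$ sector, and we treat both.

We divide $H$ by $g_1g_2$, and set $J_x=\kappa$ for even $x$ and $J_x=\kappa^{-1}$ for odd $x$. A $Y$ magnon is labelled by its site. A $Z$ magnon is labelled by the number of $X$ fields to its left, counted from a reference point. The one-magnon Hamiltonians are
\be
\begin{aligned}
XY:&\quad(H\varphi)_x=(J_{x-1}+J_x)\varphi_x-J_x\varphi_{x+1}-J_{x-1}\varphi_{x-1}\,,\\
XZ:&\quad(H\varphi)_x=2J_x\varphi_x-\varphi_{x+1}-\varphi_{x-1}\,.
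\end{aligned}
\ee
For a Bloch wave with $\varphi_{x+2}=e^{i\theta}\varphi_x$, where $\theta=2p$, both give the dispersion relation of \cite{PRZ},
\be
E=\kappa+\kappa^{-1}+\eps\,,\qquad\eps^2=\Delta+2\cos\theta\,,\qquad\Delta=\kappa^2+\kappa^{-2}>2\,.
\ee
Setting $\xi=2\sin\theta$, a magnon is a point $P=(\eps,\xi)$ on the elliptic quartic
\be\label{curve}
\xi^2+(\eps^2-\Delta)^2=4\,.
\ee
The real points form two smooth ovals, the acoustic branch $\eps<0$ and the optical branch $\eps>0$. Each real point carries a Bloch wave $\varphi^P$, which is unique up to scale and can locally be chosen analytic in $P$. We define the rapidity $u$ by
\be
\diff u=\frac{\diff\eps}{\xi}=-\frac{\diff\theta}{2\eps}\,.
\ee
The map $\iota(\eps,\xi)=(-\eps,-\xi)$ exchanges the two branches, reverses $\theta$ and preserves $\diff u$.

\subsection{The additional momenta}

The two-magnon solution of \cite{PRZ}, following \cite{Bell,Medved}, involves a second pair of momenta with the same total energy and momentum as the first. This pair has a simple geometric meaning. A line $\xi=\mu\eps+\nu$ meets \eqref{curve} in four points $P_i$, whose coordinates $\eps_i$ are the roots of
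\be
\Pcal(\eps)=A_+(\eps)A_-(\eps)-4\,,\qquad A_\pm(\eps)=\eps^2-\Delta\pm i(\mu\eps+\nu)\,.
\ee
There is no cubic term, so $\sum_i\eps_i=0$. Also $A_+(\eps_i)=2e^{i\theta_i}$. The product of these four numbers is the resultant of $\Pcal$ and $A_+$. It equals the product of $\Pcal$ over the two roots of $A_+$, which is $16$. Hence $\sum_i\theta_i=0$ modulo $2\pi$. Given $P_1$ and $P_2$, we draw the line through them, and the second pair is
\be\label{second}
\boxed{\,K_1=\iota P_4\,,\qquad K_2=\iota P_3\,.}
\ee
When the line is varied, the four points move according to
\be\label{du}
\diff u_i=-2\,\frac{\eps_i\,\diff\mu+\diff\nu}{\Pcal'(\eps_i)}\,.
\ee
We will use the Lagrange identities $\sum_i\eps_i^n/\Pcal'(\eps_i)=0$ for $n=0,1,2$. They imply that $\sum_i\diff u_i=0$, which is Abel's theorem for this curve. Thus $u(K_1)+u(K_2)=\text{const}-u(P_1)-u(P_2)$, and passing to the second pair reflects the total rapidity.

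From now on we take $P_1$ acoustic and $P_2$ optical. The line through them meets each oval an even number of times, so all four points are real. We label them so that $P_3$ is acoustic and $P_4$ is optical. Then $K_1$ is acoustic and $K_2$ is optical. We call the line \emph{transversal} if the four points are distinct, which holds for a dense set of pairs. By \eqref{du}, any two of the $u_i$ are local coordinates on the set of transversal lines.

\subsection{Two magnons}

For separated magnons the eigenvalue equation is the sum of two one-magnon equations. A combination $\psi(x,y)$ of products $\varphi_x\chi_y$ of Bloch waves with the same total energy solves it. Subtracting the equation for adjacent magnons from the free one, we find that $\psi$ is an eigenstate if and only if
\be\label{contact}
\begin{aligned}
XY:&\quad\psi(x,x)+\psi(x+1,x+1)-2\psi(x,x+1)=0\,,\\
XZ:&\quad2J_x\psi(x,x)-\psi(x+1,x)-\psi(x,x-1)=0\,.
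\end{aligned}
\ee
At fixed $\Theta=\theta_1+\theta_2$ it is enough to impose these for $x=0,1$.

Consider a transversal line which does not pass through the origin. Then $P_1,P_2,K_1,K_2$ are distinct and $e^{i\Theta}\neq1$. The free equation is a second-order recursion in $s$ for the vector $(\psi(0,s),\psi(1,s+1))$. In both sectors its leading coefficient has determinant $1-e^{-i\Theta}$, so it has four independent solutions. These are $\varphi^{P_1}_x\varphi^{P_2}_y$, $\varphi^{K_1}_x\varphi^{K_2}_y$ and their swapped versions. No non-zero combination of them tends to zero as $y-x\to\infty$, because the four Bloch waves in $y$ are linearly independent and almost periodic.

\paragraph{Both pairs are needed}
Let $B_x(\varphi,\chi)$ be the left-hand side of \eqref{contact} for $\psi=\varphi_x\chi_y$. A single pair of Bloch waves gives an eigenstate only if
\be
\Dcal=B_0(\varphi,\chi)B_1(\chi,\varphi)-B_0(\chi,\varphi)B_1(\varphi,\chi)
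\ee
vanishes. This is the Wronskian-type factor of \cite{PRZ}. It is real analytic on the product of the two ovals, so it is non-zero on a dense open set as soon as it is non-zero at one point.

In the $XY$ sector, take the optical wave $\varphi_x=(-1)^x$. Then $B_x(\varphi,\chi)=(-1)^x(\chi_x-3\chi_{x+1})$ and $B_x(\chi,\varphi)=(-1)^x(3\chi_x-\chi_{x+1})$, so that
\be
\Dcal=8(\chi_1^2-\chi_0\chi_2)\,.
\ee
This is positive for the acoustic wave with $\theta=\pi$, which is real and has $\chi_2=-\chi_0$.

In the $XZ$ sector, take $\varphi_x=\cos(\pi x/2)$. Then $B_0(\varphi,\chi)=2\kappa\chi_0-\chi_{-1}$, $B_0(\chi,\varphi)=2\kappa\chi_0-\chi_1$ and $B_1(\varphi,\chi)=-B_1(\chi,\varphi)=\chi_1$. If $\chi$ has energy $E\geq0$ we obtain
\be
\Dcal=-(2\kappa+E)\,\chi_0\chi_1\,,
\ee
which is not zero for the wave with $\theta=0$ on the other branch.

\subsection{Charges of arbitrary range}

Let $Q$ be any linear operator on bounded two-magnon wavefunctions which commutes with $H$ and with translation by two sites. We call it \emph{additive} if there is a continuous function $q$ on the two ovals such that, for all $P$ and $P'$,
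\be\label{additive}
\big[Q-q(P)-q(P')\big]\,\varphi^P_x\varphi^{P'}_y\;\longrightarrow\;0\qquad\text{as}\quad y-x\to\infty\,.
\ee
We call it \emph{multiplicative} if the same holds with $e^{q(P)+q(P')}$ in place of $q(P)+q(P')$, where $q$ is now defined modulo $2\pi i$. This is how a transfer matrix acts in a Bethe ansatz.

A local charge is additive. It commutes with $H$ and with translations on one magnon, so each $\varphi^P$ is an eigenfunction, and \eqref{additive} follows from the cluster property. The same is true of a conserved sum of normal-ordered densities of all ranges $r$, if their norms $N_r$ satisfy $\sum_rr^2N_r<\infty$. Indeed, the term of range $r$ has norm $O(r^2N_r)$ on bounded two-magnon wavefunctions.

\paragraph{The functional equation}
Take a transversal line, not through the origin, with $\Dcal\neq0$ for both $(P_1,P_2)$ and $(K_1,K_2)$. Such lines are dense among the transversal ones. By the first condition, any non-zero combination $\psi_K$ of the two $K$ waves can be completed to an eigenstate $\psi=\psi_P+\psi_K$. Let $\Lambda_P$ and $\Lambda_K$ be the asymptotic values of $Q$ on the two pairs.

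The state $Q\psi$ has the same energy and momentum as $\psi$, so it is a combination of the same four waves. Its asymptotics fix it to be $\Lambda_P\psi_P+\Lambda_K\psi_K$. Hence $(\Lambda_K-\Lambda_P)\psi_K$ satisfies \eqref{contact}, and the second condition forces $\Lambda_K=\Lambda_P$. By continuity we obtain, for every transversal line,
\be\label{collision}
q(P_1)+q(P_2)=q(\iota P_3)+q(\iota P_4)\,,
\ee
modulo $2\pi i$ in the multiplicative case.

In kinetic theory the solutions of such equations are called collisional invariants \cite{Spohn}, and their relation to web geometry appears in \cite{BalkFerapontov}. We solve \eqref{collision} by adapting the classical argument for the converse of Abel's theorem, see \cite{Griffiths}.

\paragraph{Solution}
First we show that $q$ is smooth. Multiply \eqref{collision} by a smooth function of $u_2$ with small support and unit integral, and integrate at fixed $P_1$. In the last two terms we can change the integration variable to $u_3$ and $u_4$ respectively. All dependence on $P_1$ in these terms is then in smooth kernels, so $q(P_1)$ is smooth. The same argument applies to $P_2$.

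Let $G=\diff q/\diff u$. Set $G_i=G(P_i)$ for $i=1,2$, and $G_i=-G(\iota P_i)$ for $i=3,4$. Differentiating \eqref{collision} with the help of \eqref{du} gives
\be
\sum_i\frac{G_i}{\Pcal'(\eps_i)}=\sum_i\frac{\eps_iG_i}{\Pcal'(\eps_i)}=0\,.
\ee
By the Lagrange identities, the solutions of these two linear equations are spanned by $G_i=1$ and $G_i=\eps_i$. In other words, the four points $\rr_i=(\eps_i,\xi_i,G_i)$ are collinear.

Now rotate the line about $P_3$. The points $\rr_1$ and $\rr_2$ move with non-zero velocity while remaining collinear with the fixed point $\rr_3$. With primes denoting derivatives in $u$, this gives
\be
\det(\rr_2-\rr_1,\;\rr_1',\;\rr_2')=0\,,
\ee
which extends by continuity to all $P_1$ and $P_2$. Differentiating in $u_2$, we also have $\det(\rr_2-\rr_1,\rr_1',\rr_2'')=0$.

Fix a point $P_2$ at which the optical oval has non-zero curvature. Then $\rr_2'$ and $\rr_2''$ span a plane through $\rr_2$ which is a graph over the $(\eps,\xi)$ plane. For all but finitely many $P_1$ the vectors $\rr_2-\rr_1$ and $\rr_1'$ are independent, and the two determinants show that $\rr_1$ lies in this plane. So the plane contains the whole curve traced out by $\rr_1$. It is therefore independent of $P_2$, and contains the curve traced out by $\rr_2$ as well. We conclude that
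\be
G=c_0+c_1\eps+c_2\xi
\ee
on both ovals. By collinearity $\rr_3$ lies in the same plane, so $-G(\iota P_3)=G(P_3)$ and $c_0=0$. Hence $\diff q=c_2\,\diff\eps-\frac12c_1\,\diff\theta$. Going once around an oval, we need $c_1=0$ in the additive case and $c_1\in2i\Zset$ in the multiplicative case. Our final result is
\be\label{longrange}
\boxed{\;\text{additive: }\ q=\alpha E+\beta_\pm\,,\qquad\text{multiplicative: }\ e^q=e^{\alpha E+in\theta+\beta_\pm}\;}
\ee
where $n$ is an integer and the constant $\beta_\pm$ depends only on the branch.

\paragraph{Local charges}
At fixed $\theta$, a local charge acts on one magnon as a $2\times2$ matrix whose entries are trigonometric polynomials. The trace of its product with $H-\kappa-\kappa^{-1}$ is
\be
2\alpha(\Delta+2\cos\theta)+(\beta_+-\beta_-)\sqrt{\Delta+2\cos\theta}\,.
\ee
The square root is not a trigonometric polynomial, so $\beta_+=\beta_-$. A local charge thus acts on one magnon as $\alpha H+\beta$, and moves it by at most one site. This excludes the charge $\bar Q$ of Section \ref{sec:alternating} and completes the proof of \eqref{main}.

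\section{Conclusions and outlook}

In this work we classified the local charges of the dynamical spin chains of the $\Ncal=2$ orbifold theories. In the holomorphic sector of every ADE quiver, and in the $XY$ and $XZ$ sectors of every cyclic quiver, higher local charges exist only at the orbifold point. Allowing the charges to depend on the dynamical parameter does not help, and the 15-vertex model of \cite{PRZ} has no regular weights which obey the star-triangle relation and reproduce the deformed Hamiltonian. Higher loops cannot restore the charges at fixed ratios of the couplings. If a conserved operator is a power series in the overall coupling with local coefficients, its leading coefficient commutes with $H$, and so is of the form \eqref{main}.

Our results are compatible with the algebraic structures found in \cite{PRZ,Hidden,Arrow,dTL} and with the eigenstates of \cite{LR1,LR2}. They show that these structures do not produce higher local charges. They say nothing about the $\SU(2,1|2)$ sector of vector multiplet fields, which has been argued to be integrable \cite{Pomoni}.

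Several questions remain open. Equation \eqref{longrange} constrains only the one-magnon eigenvalue, and only for $\Zset_2$. The width argument needs finite range, so we have not excluded long-range charges which detect only bound states, or one which counts the optical magnons. We have also not treated the purely bifundamental sector of the D and E quivers on its own, since it has no product vacuum. Finally, we assumed that all couplings are non-zero, so the limit $\kappa\to0$ to superconformal QCD needs a separate analysis. The reduction in Section \ref{sec:magnons} uses little more than a vacuum and a conserved magnon number, and it would be interesting to apply it to $\Ncal=1$ quivers.

\appendix

\section{Closed chains and the infinite chain}\label{app:closed}

In this appendix we justify working on the infinite chain. Let $A$ be a local operator of range $r$. For $w\neq w'$, the element $\bra{w'}A\ket w$ receives contributions only from densities which cover all the sites where $w$ and $w'$ differ. It is thus determined by a segment of $2r$ sites, and is the same on any long chain containing that segment. Every segment can be completed both to a configuration and to arbitrarily long closed paths. So the off-diagonal elements of $A$ vanish on long closed chains if and only if they vanish on the infinite chain. This is all that is needed for operators which change the magnon number.

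Now let $A$ preserve the magnon number and be normal ordered. Suppose that it vanishes on the infinite chain. Repeat a long closed path $M$ times and continue it by the vacuum on both sides. The diagonal element of $A$ on this configuration is $M$ times that on the closed path, up to a term bounded in $M$. Hence $A$ vanishes on long closed chains.

Conversely, suppose that $A$ vanishes on long closed chains. Two configurations with the same asymptotic vacua can be closed by the same distant return path, so they have equal diagonal elements. Thus $A$ is a constant on the space with given asymptotic vacua and magnon number. Apply this to $A=[H,Q]$, and call the constant $c$. On this space $H$ is bounded and self-adjoint, and $Q$ is bounded. The operator $e^{iHt}Qe^{-iHt}=Q+ict$ has a norm independent of $t$, so $c=0$.

The converse still holds if $A$ is only known to annihilate cyclically invariant states. In that case we know that the sum of $\bra{w'}A\ket w$ over the rotations of $w'$ is zero. Choose the return path so that the closed chain has three bounded, non-empty groups of magnons, separated by vacuum stretches of lengths $M$, $2M$ and $4M$. For large $M$, any non-trivial rotation of $w'$ differs from $w$ at two distant places. Only the unrotated term contributes, and the argument goes through as before.

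\section{Charges which change the magnon number}\label{app:raising}

Here we use the $Z$ vacua in the dilute sectors and the $X$ vacua in the dense sector. Taking the adjoint if necessary, let $Q\neq0$ be a local charge which raises the magnon number by $m\geq1$. Only densities which overlap a magnon of $w$ contribute to $\bra wQ$. This is therefore a finite sum, and it has the cluster property. Let $n\geq m$ be the smallest magnon number for which some $\bra wQ$ is non-zero. If $n=m$, the function $\psi(w)=\bra wQ\ket{\text{vac}}$ satisfies $H\psi=0$.

\paragraph{The case $n=1$}
A single magnon must replace a vacuum letter without changing the end heights. This is impossible around the $Z$ vacua. In the dense sector it requires $k=2$. There $H$ is a weighted graph Laplacian,
\be\label{laplace}
(H\psi)(w)=\sum_{w'}t_{ww'}\big(\psi(w)-\psi(w')\big)\,,\qquad t_{ww'}\geq0\,.
\ee
The function $\psi$ is periodic, so it is constant by the maximum principle. We can remove it by subtracting a multiple of the $\SU(2)_L$ generator which turns $X$ into $Y$. What remains is either zero or has $n\geq2$.

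\paragraph{The case $n\geq2$}
By the cluster property, $\bra wQ=0$ for wide configurations of $n$ magnons. Take $w$ of maximal width with $\bra wQ\neq0$, and define $w^+$ as in \eqref{width}. Let $\tilde w$ be obtained from $w^+$ by moving the first magnon one site to the right. All configurations in $\bra{w^+}H$ other than $w$ and $\tilde w$ are wider than $w$. Hence $\bra{w^+}[H,Q]=0$ gives
\be\label{slide}
t\,\bra wQ+\tilde t\,\bra{\tilde w}Q=0\,,\qquad t,\tilde t>0\,,
\ee
where the second term is absent if the move is blocked by another magnon. So the move is not blocked, $\bra{\tilde w}Q\neq0$, and we can repeat the step starting from $\tilde w$.

For $n\geq3$ each step shortens the first gap, and eventually the move is blocked, which is a contradiction. For $n=2$ each step shifts both magnons by one site. If $m=1$, then $\bra wQ$ is a one-magnon state supported near $w$. It cannot remain proportional to itself as $w$ moves away, so \eqref{slide} is again contradictory.

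This leaves $n=m=2$. Around the $Z$ vacua translation invariance gives $\psi(\tilde w)=\psi(w)$, which contradicts \eqref{slide}. In the dense sector $\psi$ takes finitely many values and vanishes on wide configurations. The maximum principle for \eqref{laplace} then gives $\psi=0$. We conclude that there are no further charges which change the magnon number.

\end{document}
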